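\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Path integrals of arbitrary order for many-body Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the method of effective actions, which makes $N$-slice path integrals of smooth potentials converge as $1/N^p$, to many-body systems with Coulomb interactions of either sign. For such systems the known hierarchy gives divergent integrals, and the standard pair approximation is of second order. We prove that for every $p$ there is a real mid-point action for which energy levels, partition functions, internal energies and amplitudes between collision-free configurations converge as $1/N^p$. The action is a polynomial in the displacements and in derivatives of $\operatorname{erf}(r)/r$, of a Gaussian and of any additional smooth potentials. It is a sum over few-body clusters. Its coefficients follow from a finite recursion and do not depend on the time step, the number of particles or the size of the periodic box.
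\end{abstract}

\section{Introduction}

Path integrals \cite{feynman} turn quantum statistical mechanics into an integration problem. Path integral Monte Carlo \cite{ceperley} is one of the few methods that treat interacting particles at finite temperature without uncontrolled approximations. Many of its applications, from the electron gas to molecules and warm dense hydrogen \cite{boehme}, concern charged particles.

For $M$ particles of masses $m_\ell$ in three dimensions, one computes the discretized amplitude
\begin{equation}
A_N(a,b;T)=\prod_{\ell=1}^M\Big(\frac{m_\ell}{2\pi\eps}\Big)^{3N/2}\int dq_1\cdots dq_{N-1}\,e^{-S_N},
\label{eq:base}
\end{equation}
where $q_0=a$, $q_N=b$, $\eps=T/N$ and $\hbar=1$. The choice of $S_N$ decides how fast $A_N$ approaches $A=\langle b|e^{-TH}|a\rangle$.

For smooth potentials this choice is well understood. Takahashi and Imada \cite{ti} and Li and Broughton \cite{lb} obtained partition functions with error $O(1/N^4)$. Bogojevi\'c, Bala\v z and Beli\'c \cite{bbb} introduced a hierarchy of actions $S_N^{(p)}$ with
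\begin{equation}
A_N^{(p)}(a,b;T)=A(a,b;T)+O(1/N^p).
\label{eq:rate}
\end{equation}
Together with Vidanovi\'c they extended it to many-body systems and their energy estimators \cite{bvbb}. The many-body actions were later computed up to $p=10$ \cite{recursive} and adapted to time-dependent potentials \cite{timedep}. They are polynomials in the displacement $\delta$ over one slice and in derivatives of the potential $V$ at the mid-point.

This hierarchy cannot be used for Coulomb forces. For an attractive pair, the weight $e^{\eps/r}$ of level one is not locally integrable. At level two the term $\eps\,\delta_i\delta_j\partial_i\partial_jV/24$ behaves as $r^{-3}$ with a sign that depends on the direction, so the same happens for a repulsive pair. Coulomb simulations instead use Kelbg's first-order action and related effective potentials \cite{kelbg,mueser,whitley}, or products of tabulated two-body density matrices \cite{storer,pollock}. The latter, known as the pair approximation, omits three-body terms of order $\eps^3$ per slice and is accurate to order $1/N^2$ \cite{ceperley,militzer}. One could add higher cumulants or exact few-body propagators, but these are multidimensional integrals that must be evaluated anew for each configuration. We know of no earlier closed-form actions of arbitrary order for Coulomb systems.

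In this paper we construct such actions. We smear the potential over the length $\sqrt\eps$ and show that finitely many contact terms restore (\ref{eq:rate}) for any $p$. Cancelling discretization errors by local terms is Symanzik's idea \cite{symanzik}. Lepage \cite{lepage} applied it, with the same smeared potential and Gaussian contact terms, to the two-body Schr\"odinger equation, on the basis of power counting and numerical tests. We also discard errors that amount to a change of basis, as in the Schrieffer--Wolff transformation \cite{sw} and in processed splitting methods \cite{blanes}. Our contribution is a proof that this programme closes at every order for the time-sliced many-body problem. The proof includes simultaneous collisions of any number of particles and needs no information about the cusps of the wave functions.

Section 2 states the result and derives the actions. Sections 3, 4 and 5 prove the convergence of amplitudes, of spectra and partition functions, and of energy estimators. Section 6 summarizes what is and is not achieved. Appendix A proves the estimates of momentum integrals used in the derivation, and Appendix B lists the leading terms of the actions. The paper is entirely analytical.

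\section{Derivation of renormalized effective actions}

The particles move in $\mathbb R^3$ or on the torus $\mathbb R^3/L\mathbb Z^3$, with Hamiltonian
\[
H=h(-i\nabla)+\sum_cV_c,\qquad h(\xi)=\sum_\ell\frac{\xi_\ell^2}{2m_\ell}.
\]
The sum over $c$ is finite. Each $V_c$ involves a set $I_c$ of at most $\kappa$ particles and is of one of two kinds.
\begin{itemize}
\item A \emph{Coulomb term} is $g_cv(r_c)$ with real $g_c$. Here $r_c$ is the separation of two particles, or of a particle and a fixed nucleus at a point $R$. The function $v$ has Fourier transform $4\pi/k^2$. On the torus the mode $k=0$ is omitted, which gives the Ewald potential.
\item A \emph{smooth term} is a real function $w_c$ whose Fourier transform is a measure with finite absolute moments of all orders. On the torus every smooth function qualifies.
\end{itemize}
The potential has relative bound zero with respect to the kinetic energy, so $H$ is self-adjoint and bounded below \cite{kato}. A configuration is \emph{collision-free} if $r_c\ne0$ for all Coulomb terms.

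Let $u_\eps=e^{\eps\nabla^2/2}v$ and $\rho_\eps=e^{\eps\nabla^2/2}\delta^3$. In $\mathbb R^3$,
\[
u_\eps(r)=\frac{\operatorname{erf}(|r|/\sqrt{2\eps})}{|r|},\qquad
\rho_\eps(r)=\frac{e^{-r^2/2\eps}}{(2\pi\eps)^{3/2}}.
\]
On the torus they are the reciprocal-space Ewald sum and the periodized Gaussian. Fix the level $p\ge1$ and put
\[
n=2p+4,\qquad \lambda=\sqrt\eps .
\]
Set $z_c=\lambda g_c$ for Coulomb terms and $z_c=\lambda$ for smooth terms. A \emph{cluster} is a multi-index $\nu=(\nu_c)$ with $1\le|\nu|\le n$ such that the sets $I_c$ with $\nu_c>0$ form a connected hypergraph. It involves at most $n\kappa$ particles. Our actions are
\begin{equation}
S_N^{(p)}=\sum_{j=0}^{N-1}\Big[\sum_\ell\frac{m_\ell\delta_{j,\ell}^2}{2\eps}+\sum_{\text{clusters }\nu}\big(\sigma_\nu+\sigma_\nu^{2n}\big)\Big],
\qquad \sigma_\nu=z^\nu W_\nu .
\label{eq:action}
\end{equation}
Here $\delta_j=q_{j+1}-q_j$, and $W_\nu$ is a polynomial in the quantities
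\begin{equation}
\delta_{j,\ell}/\lambda,\quad
\lambda^{1+|\alpha|}\partial^\alpha u_\eps(r_c),\quad
\lambda^{3+|\alpha|}\partial^\alpha\rho_\eps(r_c),\quad
\lambda^{1+|\alpha|}\partial^\alpha w_c
\label{eq:vars}
\end{equation}
that belong to the cluster, evaluated at $\bar q_j=q_j+\delta_j/2$. On the torus the weight is summed over the periodic images of each $\delta_j$. The terms $\sigma_\nu^{2n}$ bound the action from below, so the weight is positive and integrable for every $N$. We write $\tilde K$ for the one-slice transfer operator, so that $A_N^{(p)}$ is the kernel of $\tilde K^N$.

\begin{theorem}
For every $p$ there are real polynomials $W_\nu$, even in $\delta$, with the following properties as $N\to\infty$.
\begin{enumerate}
\item[(i)] Equation (\ref{eq:rate}) holds for all collision-free $a$ and $b$.
\item[(ii)] Each eigenvalue $E_j$ of $H$ below the essential spectrum equals $-\eps^{-1}\ln\tilde\mu_j+O(\eps^p)$, where $\tilde\mu_0\ge\tilde\mu_1\ge\dots$ are the top eigenvalues of $\tilde K$.
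\item[(iii)] On the torus, the discretized partition function and internal energy have errors $O(1/N^p)$ at every temperature.
\end{enumerate}
Statements (ii) and (iii) also hold in the Bose and Fermi sectors of identical particles. The coefficients of $W_\nu$ depend only on $p$, $\kappa$, the masses in the cluster, and the way its terms link particles and nuclei.
\end{theorem}

The constants in the error bounds, denoted by $C$, may depend on $p$, $T$ and the system. We always take $\eps$ small. With $K=e^{-\eps H}$ and $B=1-K$, the aim of this section is the relation
\begin{equation}
e^{-G}\tilde Ke^{G}=K+B^nYB^n+O(\lambda^{n+1})
\label{eq:main}
\end{equation}
in operator norm, where $G^*=-G$, $Y^*=Y$, and both have norm $O(\lambda)$. The second term on the right is not of high order in norm. It is harmless because $B\approx\eps H$ on low-lying states.

\paragraph{Rescaling.}
Put $x=q/\lambda$. Then $\eps H=h(-i\nabla_x)+\sum_cz_c\mathcal V_c$. Here $\mathcal V_c$ is either $v(r_c)$ in the rescaled geometry, with nuclei at $R/\lambda$ and box $L/\lambda$, or $\lambda w_c(\lambda x)$. Let $K_0=e^{-h(-i\nabla_x)}$ and $B_0=1-K_0$. Until the last step we treat the $z_c$ as formal variables and drop degrees above $n$. We write $X\equiv X'$ if $\|X-X'\|=O(\lambda^{n+1})$, coefficient by coefficient for series.

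\paragraph{Vertices.}
A \emph{line} $e$ belongs to a term $c$. It carries a momentum $k_e$, conjugate to $r_c$ or to the positions in $I_c$, and transfers momentum $Q_e(k_e)$ to the particles. It comes with the measure $\omega_e$ for which $\int e^{iQ_e\cdot x}\omega_e(dk_e)$ equals
\[
v(r_c)\ \text{(Coulomb line)},\qquad \delta^3(r_c)\ \text{(contact line)},\qquad \lambda w_c(\lambda x)\ \text{(smooth line)}.
\]
For a contact line, $\omega_e$ is $d^3k/(2\pi)^3$ or its Riemann sum on the lattice $(2\pi\lambda/L)\mathbb Z^3$, with a phase $e^{-ik\cdot R/\lambda}$ if the line ends at a nucleus. A Coulomb line has the extra factor $4\pi/k^2$.

A \emph{vertex} consists of finitely many lines and a \emph{symbol} $f(k,\xi)$ that does not depend on $\lambda$, $L$, $R$ or $w_c$. It defines the operator
\begin{equation}
X=\int\prod_e\omega_e(dk_e)\;e^{iQ\cdot x}f(k,-i\nabla_x),\qquad Q=\sum_eQ_e(k_e).
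\label{eq:vertex}
\end{equation}
The incoming momentum is $\xi$ and the outgoing one is $\xi+Q$. We say that the vertex has \emph{smoothness} $s$ if $f\in C^s$ and
\begin{equation}
\begin{gathered}
\sup_\xi\int\big[f^\sharp(k,\xi)+f^\sharp(k,\xi-Q)\big]\,dk<\infty,\\
f^\sharp(k,\xi)=\max_{|\alpha|\le s}\,\sup_{|\zeta|\le1}\big|\partial^\alpha f\big((k,\xi)+\zeta\big)\big|.
\end{gathered}
\label{eq:class}
\end{equation}
Let $\mathcal A_s$ consist of finite sums of such vertices, and $\mathcal C_s$ of those sums in which every vertex has a contact line. By A1 of Appendix A, these operators are bounded uniformly in $\lambda$, $\mathcal A_s$ is an algebra, and $\mathcal C_s$ is an ideal in it. Vertices without lines include $1$, $K_0$ and $B_0$.

Put $\gamma(k)=e^{-k^2/2}$, $\bar\xi=\xi+Q/2$ and $\Gamma=e^{-h(\bar\xi)}\prod_e\gamma(k_e)$. We call a vertex \emph{elementary} if its symbol is a polynomial times $\Gamma$. Such vertices have every smoothness. For any function $\varphi$, the operator $e^{iQ\cdot x}\varphi(-i\nabla+Q/2)$ has kernel $e^{iQ\cdot\bar x}\check\varphi(\delta)$, where $\check\varphi$ is the inverse Fourier transform. Sums of elementary vertices are therefore exactly the operators $\Op(W)$ with kernel $K_0(\delta)W(\bar x,\delta)$, where $W$ is a polynomial in the quantities (\ref{eq:vars}). For the moment $w_c$ appears there as $e^{\eps\nabla^2/2}w_c$.

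We shall use the cutoff function
\[
\theta(k)=\big(1-\gamma(k)\big)^n
\]
through the following \emph{conversion rule}. A factor $\theta(k_e)$ on a Coulomb line turns it into a contact line. Indeed, $4\pi\theta/k^2$ is smooth with bounded derivatives, so it can be absorbed in the symbol, and it vanishes at the omitted mode $k=0$. A factor $\theta(k_e)$ on a smooth line makes the vertex $\equiv0$, because $\int\theta\,|\omega_e|=O(\lambda^{2n+1})$.

\paragraph{The exact propagator.}
We first show that, for every $s$, each coefficient of $K=\sum_\nu z^\nu K_\nu$ satisfies
\begin{equation}
K_\nu\equiv\text{(elementary vertices)}+\text{(element of $\mathcal C_s$)}.
\label{eq:dyson}
\end{equation}
By the Dyson expansion, $K_\nu$ is a sum, over the orderings of its $d=|\nu|$ interactions, of operators (\ref{eq:vertex}) with symbol
\begin{equation}
\mathcal D=(-1)^d\int_{\tau_i\ge0,\ \sum\tau_i=1}\exp\Big(-\sum_{i=0}^d\tau_ih(\xi_i)\Big)\,d\tau_1\cdots d\tau_d,
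\label{eq:D}
\end{equation}
where $\xi_i=\xi+Q_1+\dots+Q_i$. Insert $1=(1-\theta)+\theta$ on every line. We drop the terms with $\theta$ on a smooth line. This changes each smooth $\mathcal V_c$ by $O(\lambda^{2n+1})$, and from now on the series $K$ refers to these modified potentials. By the conversion rule and A4, the remaining terms are vertices of every smoothness.

The only terms without a contact line have symbol $f=\mathcal D\prod_e(1-\theta(k_e))$. Now $\sum_i\tau_ih(\xi_i)-h(\bar\xi)$ is a polynomial in $(k,\bar\xi)$ that vanishes at $k=0$. Hence the Taylor polynomial $P$ of $f/\Gamma$ in $k$, taken at fixed $\bar\xi$, is a polynomial in $(k,\bar\xi)$. If its degree in $k$ is high enough, A2 shows that
\[
f=P\Gamma+f'\sum_e\theta(k_e)
\]
with $f'$ of smoothness $s$. The conversion rule now gives (\ref{eq:dyson}).

\paragraph{Reduction of contact vertices.}
The central step is the following. For all $t\ge1$ and $s\ge2n$ there is an $s'$, depending only on $n,t,s$, such that every $X\in\mathcal C_{s'}$ with at most $n$ lines per vertex has the form
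\begin{equation}
X\equiv\Op(W)-[K_0,G]+B_0^tYB_0^t,\qquad G,Y\in\mathcal C_s,
\label{eq:reduce}
\end{equation}
with no increase in the number of lines.

It suffices to treat one vertex. Regard its contact lines as edges of a graph whose nodes are the particles and one further node representing all nuclei. By A3 we may integrate out the cycles, so that this graph is a nonempty forest. Consider
\begin{equation}
\Sigma(k,\xi)=\sum_{e\ \text{not contact}}\theta(k_e)+\big(1-e^{-h(\xi)}\big)^{2t}+\big(1-e^{-h(\xi+Q)}\big)^{2t}.
\label{eq:sigma}
\end{equation}
The momenta of a forest are determined by the momentum they transfer, as one sees by removing leaves one at a time. The linear map from $(k,\xi)$ to $\xi$, $\xi+Q$ and the momenta of the other lines is therefore injective. Consequently
\[
\Sigma\ge C^{-1}\min\big(1,|(k,\xi)|\big)^{\max(2n,4t)}.
\]
Let $P$ be a Taylor polynomial of $f/\Gamma$ at $(k,\xi)=0$, now in all variables. By A2, $f=P\Gamma+\Sigma f'$, where $f'$ has any prescribed smoothness if $s'$ and the degree of $P$ are large enough. Let $X'$ be the vertex with the same lines and symbol $f'$. Inserting (\ref{eq:sigma}) gives
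\[
X\equiv\Op(W)+\sum_{e\ \text{not contact}}X_e+X'B_0^{2t}+B_0^{2t}X',
\]
where $X_e$ has symbol $\theta(k_e)f'$. By the conversion rule, either $X_e\equiv0$ or $X_e$ has one Coulomb line fewer. We repeat the procedure on the $X_e$, and it ends after at most $n$ rounds. Finally,
\[
X'B_0^{2t}+B_0^{2t}X'=2B_0^tX'B_0^t-[K_0,G],\qquad
G=\sum_{i=0}^{t-1}B_0^i\,[B_0^t,X']\,B_0^{t-1-i}.
\]
This proves (\ref{eq:reduce}).

\paragraph{The recursion.}
For a set $I$ of particles, let $K_I$ be the series of the subsystem formed by the terms with $I_c\subset I$, and let $B_I=1-K_I$. Put
\[
\tilde K_I=\Op\Big(\exp\Big(-\sum_\nu z^\nu W_\nu\Big)\Big),\qquad G_I=\sum_\nu z^\nu G_\nu .
\]
The sums run over the clusters within $I$, and $G_\nu$ acts only on the particles of $\nu$. We solve
\begin{equation}
e^{-G_I}\tilde K_Ie^{G_I}\equiv K_I+B_I^{t_I}Y_IB_I^{t_I},\qquad Y_I=\sum_{\nu\ne0}z^\nu Y_{I,\nu},
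\label{eq:rec}
\end{equation}
by induction on $|I|$ and, for fixed $I$, on $|\nu|$. All $G_\nu$ and $Y_{I,\nu}$ will lie in classes $\mathcal C_s$ and have at most $|\nu|$ lines per vertex. The exponents $t_I\ge n$ depend only on $|I|$. They and the smoothness indices are fixed below.

A multi-index $\nu\ne0$ splits $I$ into connected components, with isolated particles counted as components. Call this partition $\pi(\nu)$. There are two cases.

\emph{One component.} Here $\nu$ is a cluster that involves all of $I$. Let $X_\nu$ be the coefficient of $z^\nu$ in the left side of (\ref{eq:rec}) minus the right side, computed with $W_\nu$, $G_\nu$ and $Y_{I,\nu}$ set to zero. The equation to be solved is
\[
X_\nu\equiv\Op(W_\nu)-[K_0,G_\nu]+B_0^{t_I}Y_{I,\nu}B_0^{t_I}.
\]
The operator $X_\nu$ consists of elementary vertices, of $-K_\nu$, and of products that contain a known coefficient of $G_I$ or $Y_I$. By (\ref{eq:dyson}) and the ideal property, it is elementary up to contact vertices. So (\ref{eq:reduce}) solves the equation.

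By induction, $X_\nu$ is real and symmetric. Averaging the solution over complex conjugation and taking adjoints makes $W_\nu$ real and even in $\delta$, $G_\nu$ real antisymmetric, and $Y_{I,\nu}$ real symmetric.

\emph{Several components.} Here no new term of the action is available, and we show that none is needed. Let $\pi$ be a partition of $I$ into at least two blocks $J$, each of size at most $n\kappa$. Set to zero all $z_c$ that link different blocks. Then $K_I$, $\tilde K_I$ and $e^{G_I}$ are tensor products over the blocks. By (\ref{eq:rec}) for the blocks, the left side of (\ref{eq:rec}) is $\equiv\bigotimes_J(K_J+B_J^{t_J}Y_JB_J^{t_J})$. Expanding this product shows that (\ref{eq:rec}) holds with $Y_I$ replaced by
\begin{equation}
\begin{gathered}
Y^\pi=\sum_{\emptyset\ne\mathcal J\subset\pi}F_{\mathcal J}\Big(\bigotimes_{J\in\mathcal J}Y_J\otimes\bigotimes_{J\in\pi\setminus\mathcal J}K_J\Big)F_{\mathcal J},\\
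F_{\mathcal J}=B_I^{-t_I}\prod_{J\in\mathcal J}B_J^{t_J}.
\end{gathered}
\label{eq:glue}
\end{equation}
Here $F_{\mathcal J}$ means the function
\[
\prod_{J\in\mathcal J}(1-y_J)^{t_J}\Big/\Big(1-\prod_{J\in\pi}y_J\Big)^{t_I}
\]
evaluated at the commuting series $y_J=K_J$. On the unit cube we have $1-y_J\le1-\prod y_{J'}$. The function is therefore of class $C^{s+n}$ there if all $t_J\ge t_I+s+n+1$. By A5, the coefficients of $F_{\mathcal J}$ then lie in $\mathcal A_s$.

We define $Y_{I,\nu}$ as the coefficient of $z^\nu$ in $Y^{\pi(\nu)}$, which is real and symmetric. We must check that $Y_I=Y^\pi$ whenever the links between the blocks of $\pi$ vanish. The coefficient of $z^\nu$ in $Y^\pi$ can be computed with the links of the finer partition $\pi(\nu)$ also set to zero. By induction, each $Y_J$ is then given by (\ref{eq:glue}) for the blocks of $\pi(\nu)$ within $J$, trivially so if $J$ is not split. On substitution the powers $B_J^{\pm t_J}$ cancel, because the calculus of A5 is multiplicative, and we obtain $Y^{\pi(\nu)}$. Thus $Y_I=Y^\pi$, and (\ref{eq:rec}) holds at every $\nu$ with several components.

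It remains to choose the parameters. We require smoothness at least $2n$ throughout. For $|I|>n\kappa$ only the second case occurs, and we take $t_I=n$. We then go down in $|I|$ from $n\kappa$ to $1$. If the larger sets use exponents at most $t$ and need input of smoothness $s$, we take $t_I=t+s+n+1$. At this size we go down in degree from $n$ to $1$, each time raising the required smoothness as (\ref{eq:reduce}) demands. These finitely many choices depend only on $n$ and $\kappa$.

The construction of $W_\nu$ uses only multi-indices below $\nu$ and subsets of its particles. Its coefficients thus have the dependence stated in the theorem. If we average over the choices of cycles and lines in A3, the recursion never refers to particle labels. Then $\tilde K$, $G$ and $Y$ commute with the permutations of identical particles.

\paragraph{The transfer operator.}
We now give the $z_c$ their values and take $I$ to be the whole system. In $W_\nu$ we replace $e^{\eps\nabla^2/2}w_c$ by its Taylor polynomial of degree $n$ in $\eps$, which changes $\Op(W_\nu)$ and products of such terms by $O(\eps^{n+1})$.

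In the rescaled variables, every quantity in (\ref{eq:vars}) other than $\delta$ is bounded uniformly in $\lambda$. The function $\Phi(y)=e^{-y-y^{2n}}$ is bounded with all its derivatives and agrees with $e^{-y}$ at $y=0$ through order $n$. By Taylor's theorem, the kernel $K_0\prod_\nu\Phi(\sigma_\nu)$ of $\tilde K$ differs from that of the truncated series $\tilde K_I$ by at most $C\lambda^{n+1}(1+|\delta|)^CK_0(\delta)$. Young's inequality gives $\tilde K\equiv\tilde K_I$. By A4, the remainder of the Dyson series is also $O(\lambda^{n+1})$. Hence (\ref{eq:rec}) yields (\ref{eq:main}), with $G=G_I$ and $Y=B^{t_I-n}Y_IB^{t_I-n}$.

\section{Transition amplitudes}

We return to the original coordinates and put $\hat K=K+B^nYB^n$. The spectrum of $K$ lies in $[0,1+C\eps]$. By (\ref{eq:main}), both $\hat K$ and $e^{-G}\tilde Ke^G$ lie between $\phi_-(K)$ and $\phi_+(K)$, where
\begin{equation}
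\phi_\pm(\mu)=\mu\pm C\lambda(1-\mu)^{2n}\pm C\lambda^{n+1}.
\label{eq:phi}
\end{equation}
These functions increase on $[0,2]$ for small $\lambda$. The spectra of $\hat K$ and $\tilde K$ thus lie in $[-C\lambda,1+C\eps]$, and their powers up to $N$ are uniformly bounded.

Expand $(1-\hat K)^n=(B-B^nYB^n)^n$. Every term other than $B^n$ contains a factor $Y$ and ends in $B^n$. Hence $(1-\hat K)^n=(1+\Lambda)B^n$ with $\|\Lambda\|=O(\lambda)$. Inverting $1+\Lambda$ and using the spectral theorem, we get
\[
\|B^n\hat K^j\|+\|B^nK^j\|\le C(1+j)^{-n},\qquad 0\le j\le N.
\]
Since $\hat K^N-K^N=\sum_{j<N}\hat K^{N-1-j}B^nYB^nK^j$, it follows that
\[
\|\hat K^N-K^N\|\le C\lambda\sum_{j<N}(N-j)^{-n}(1+j)^{-n}\le C\lambda N^{-n}.
\]
The last term of (\ref{eq:main}) contributes at most $CN\lambda^{n+1}$ to the $N$-th power. Therefore
\begin{equation}
\|e^{-G}\tilde K^Ne^G-e^{-TH}\|\le C\lambda^{n-1}.
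\label{eq:norm}
\end{equation}

Let $\chi$ be a smooth function with compact collision-free support, equal to $1$ near $a$ and $b$. Every vertex of $G$ has a contact line, so A6 gives $\|(e^{\pm G}-1)\chi\|\le\|G\chi\|=O(\lambda^{2n})$. Thus the change of basis drops out:
\begin{equation}
\|\mathcal E\|\le C\lambda^{2p+3},\qquad \mathcal E=\chi\,(\tilde K^N-e^{-TH})\,\chi .
\label{eq:local}
\end{equation}

To pass to pointwise values we need local regularity. We claim that for every such $\chi$, every integer $s\ge0$ and every $\tau>0$,
\begin{equation}
\|\chi\tilde K^j\|_{L^2\to H^s}\le C\lambda^{-1},\qquad \tau\le j\eps\le T,
\label{eq:reg}
\end{equation}
where $H^s$ is the Sobolev space. The case $s=0$ is already known. For the step from $s$ to $s+1$, take two more cutoffs of the same kind, with $\chi'=1$ near the support of $\chi$ and $\chi''=1$ near that of $\chi'$. With $D=\tilde K-K_0$ and $l=\lfloor j/2\rfloor$,
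\[
\tilde K^j=K_0^l\tilde K^{j-l}+\sum_{i<l}K_0^iD\tilde K^{j-1-i}.
\]
The first term is bounded from $L^2$ to $H^{s+1}$. In the sum we split $D$ into three parts.

The part $(1-\chi')D$ contributes $O(N\lambda)=O(\lambda^{-1})$. This is because $\|D\|=O(\lambda)$, while $\chi K_0^i(1-\chi')$ maps $L^2$ to $H^{s+1}$ uniformly in $i$, the supports being separated. The part $\chi'D(1-\chi'')$ is smaller than any power of $\lambda$, with all derivatives, because of the Gaussian factor in the kernel.

For the part $\chi'D\chi''$, note that every monomial of $W_\nu$ contains a factor built from $u_\eps$, $\rho_\eps$ or $w_c$. Away from collisions such a factor is $O(\lambda)$, with all its derivatives in $\bar q$. So there $\sigma_\nu$ and its $\bar q$-derivatives are $O(\eps)$ times a polynomial in $\delta/\lambda$. A mid-point near a collision forces $|\delta|\ge C^{-1}$ and is exponentially suppressed. Commuting the operator with $\nabla$ differentiates only the cutoffs and the dependence on $\bar q$, while one direct derivative of the kernel costs $\lambda^{-1}$. Hence $\chi'D\chi''$ has norm $O(\eps)$ on $H^s$, and $O(\lambda)$ from $H^s$ to $H^{s+1}$. Also $\|K_0^i\|_{H^s\to H^{s+1}}\le C(i\eps)^{-1/2}$ for $1\le i\le N$. By the induction hypothesis for $\chi''$ and $\tau/2$, this part contributes at most
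\[
C\Big(\lambda+\sum_{i=1}^N\eps\,(i\eps)^{-1/2}\Big)\lambda^{-1}\le C\lambda^{-1}.
\]
This proves (\ref{eq:reg}).

The operator $\chi e^{-TH/2}$ maps $L^2$ boundedly to every $H^s$, by elliptic regularity away from collisions. Splitting both evolutions into halves, we find $\|\mathcal E\|_{H^{-s}\to H^s}\le C\lambda^{-2}$ for every $s$. Fix $s_0>3M/2$, so that point masses lie in $H^{-s_0}$. Interpolation with (\ref{eq:local}) gives
\[
|A_N^{(p)}(a,b;T)-A(a,b;T)|\le C\lambda^{(2p+3)(1-s_0/s)-2s_0/s}.
\]
For large $s$ the exponent exceeds $2p$. This proves (i).

\section{Energy spectra}

All operators in (\ref{eq:main}) preserve the symmetry sectors, and we work in any one of them. Let $E_0\le E_1\le\dots$ be the min-max values of $H$, let $\mu_j=e^{-\eps E_j}$, and let $\tilde\mu_j$ be the min-max values of $\tilde K$ counted from the top. Since the functions (\ref{eq:phi}) increase,
\begin{equation}
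\phi_-(\mu_j)\le\tilde\mu_j\le\phi_+(\mu_j).
\label{eq:minmax}
\end{equation}
If $E_j\le1/\lambda$, then $|1-\mu_j|\le\lambda$, and so $|\tilde\mu_j-\mu_j|\le C\lambda^{n+1}$. Uniformly over all these levels,
\begin{equation}
\big|-\eps^{-1}\ln\tilde\mu_j-E_j\big|\le C\lambda^{n-1}=C\eps^{p+3/2}.
\label{eq:levels}
\end{equation}
In $\mathbb R^3$, the limit $j\to\infty$ of this bound locates the top of the essential spectrum of $\tilde K$. So for small $\eps$, $\tilde\mu_j$ is a true eigenvalue whenever $E_j$ lies below the essential spectrum of $H$. This proves (ii).

On the torus, put $T=\beta$, $Z=\Tr e^{-\beta H}$ and $Z_N=\Tr\tilde K^N$. For identical particles, $Z_N$ is the usual sum over permutations of closed discretized paths. By (\ref{eq:levels}), the levels $E_j\le1/\lambda$ contribute the same amount to $Z_N$ and $Z$, up to a factor $1+O(\lambda^{n-1})$.

The other levels contribute at most $e^{-\beta/2\lambda}Z(\beta/2)$ to $Z$. By (\ref{eq:minmax}), the other eigenvalues of $\tilde K$ lie in $[-C\lambda,1-\lambda/2]$. The kernel of $\tilde K$ is bounded by $CK_0$, so $\Tr\tilde K^2\le C\lambda^{-3M}$. These eigenvalues therefore contribute at most $C\lambda^{-3M}(1-\lambda/2)^{N-2}$, which is smaller than any power of $1/N$. We conclude that
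\begin{equation}
Z_N(\beta)=Z(\beta)+O(N^{-p-3/2}),
\label{eq:Z}
\end{equation}
uniformly for $\beta$ in compact subsets of $(0,\infty)$. The same argument shows that $\Tr|\tilde K|^{N-k}$ stays bounded for each fixed $k$.

\section{Energy estimators}

The discretized internal energy $U_N=-\partial_\beta\ln Z_N$ is the path average of the estimator
\begin{equation}
\frac{3M}{2\eps}+\frac1N\sum_{j=0}^{N-1}\Big[-\sum_\ell\frac{m_\ell\delta_{j,\ell}^2}{2\eps^2}+\sum_\nu\big(1+2n\sigma_\nu^{2n-1}\big)\partial_\eps\sigma_\nu\Big].
\label{eq:est}
\end{equation}
The coefficients of $W_\nu$ do not depend on $\eps$, and $u_\eps$ and $\rho_\eps$ solve the heat equation. The operator $\eps\partial_\eps$ therefore preserves polynomials in (\ref{eq:vars}), and the estimator has the same closed form as the action.

For the same reason, the kernel of $(\eps\partial_\eps)^i\tilde K$ is bounded by $K_0$ times a polynomial in $|\delta|/\lambda$. These operators are thus uniformly bounded for each $i$. Now $(\beta\partial_\beta)^kZ_N$ is a sum of $N^k$ traces, each with at least $N-k$ undifferentiated factors. H\"older's inequality for traces bounds each of them by $C\Tr|\tilde K|^{N-k}\le C$.

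Hence $\Delta=Z_N-Z$ satisfies $|\Delta^{(k)}|\le CN^k$ on a compact interval around $\beta$. On that interval we use the Landau--Kolmogorov inequality
\[
\|\Delta'\|_\infty\le C\big(\|\Delta\|_\infty^{1-1/k}\|\Delta^{(k)}\|_\infty^{1/k}+\|\Delta\|_\infty\big).
\]
With $k=2p+3$ and (\ref{eq:Z}) it gives $\Delta'=O(N^{-p})$. Since $Z>0$, we obtain $U_N=U+O(1/N^p)$. This completes the proof of the theorem.

\section{Conclusions}

Coulomb singularities place no limit on the order of closed-form, positive discretizations of many-body path integrals. After smearing and the addition of finitely many contact terms, the $1/N^p$ convergence found in \cite{bvbb} for smooth potentials holds for charges of either sign, with or without fixed nuclei, in free space and in a periodic box. Coefficients computed for small clusters serve for any number of particles.

The result has limits. Beyond the terms in Appendix B, the coefficients are specified by the recursion, as Taylor coefficients of convergent integrals, and we have not evaluated them. Our smoothness requirements are generous and produce long polynomials, so we make no claim about efficiency at practical values of $N$. The error constants are not shown to be uniform in $M$. Unbounded confining potentials and amplitudes with endpoints at collisions are not covered, and the fermion sign problem is unaffected. The natural next step is to find the smallest sufficient set of contact terms at $p=3$ and $p=4$.

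\section*{Appendix A: Estimates of momentum integrals}

\paragraph{A1. Bounds and products.}
Condition (\ref{eq:class}) is invariant under translations of $(k,\xi)$. A covering argument then shows that the radius $1$ in $f^\sharp$ can be replaced by any other radius. Each $|\omega_e|$ gives unit balls a mass that is bounded uniformly in $\lambda$. Integrals of $|f|$ against $\prod|\omega_e|$, at fixed incoming or fixed outgoing momentum, are therefore bounded by a multiple of (\ref{eq:class}). The Cauchy--Schwarz inequality, applied to
\[
|\langle\psi',X\psi\rangle|\le\int d\xi\int\prod_e|\omega_e|(dk_e)\,|f(k,\xi)|\,|\hat\psi'(\xi+Q)|\,|\hat\psi(\xi)|,
\]
gives $\|X\|\le C$. On the torus the $\xi$ integral is a sum.

The product $X_2X_1$ has the lines of both factors and symbol $f_2(k_2,\xi+Q_1)f_1(k_1,\xi)$. It satisfies (\ref{eq:class}): integrate first over $k_2$ at fixed incoming momentum, and first over $k_1$ at fixed outgoing momentum. The adjoint and the complex conjugate have symbols $\overline{f(-k,\xi+Q)}$ and $\overline{f(-k,-\xi)}$, which are in the same class. Multiplication of $f$ by a function with bounded derivatives up to order $s$ also preserves the class. So does the addition of particles on which the vertex does not act.

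\paragraph{A2. Division.}
\emph{Let $d$ be the distance to a proper linear subspace of $(k,\xi)$-space. Let $\Sigma$ be smooth and bounded with all derivatives, and let $\Sigma\ge C^{-1}\min(1,d)^l$. Suppose that $f$ has smoothness $s'=(l+1)(s+1)$ and that its derivatives of order below $s'$ vanish on the subspace. Then $f/\Sigma$ has smoothness $s$.}

Only the region $d\le1$ needs attention. There, for $|\alpha|\le s$, Taylor's theorem gives $|\partial^\alpha f|\le Cd^{s'-|\alpha|}f^\sharp$, while $|\partial^\alpha\Sigma^{-1}|\le Cd^{-l(s+1)}$. Hence $|\partial^\alpha(f/\Sigma)|\le Cd^{s+1-|\alpha|}f^\sharp$. The quotient, extended by zero, is thus $C^s$ and satisfies (\ref{eq:class}).

\paragraph{A3. Cycles.}
\emph{Let $s\ge2n$. If the contact lines of a vertex $X$ of smoothness $s$ contain a cycle, then $X\equiv0$, or $X\equiv X'$ for a vertex $X'\in\mathcal C_s$ with one line fewer.}

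Choose a simple cycle, possibly two parallel lines, and one line on it. Let $\ell$ be the momentum of that line. Shift the other momenta of the cycle by $\pm\ell$ so that $Q$ does not depend on $\ell$. This change of variables preserves the momentum lattice. The integrand then depends on $\ell$ only through $f\,e^{i\ell\cdot y}$. Here $y=0$, unless the cycle passes between distinct nuclei $R$ and $R'$, in which case $y=\pm(R-R')/\lambda$.

The $\ell$ integral is the Fourier transform of $f$ at $y$. On the torus, Poisson summation gives the sum of the transforms at the points $y'\in y+(L/\lambda)\mathbb Z^3$. The transform at $y'\ne0$ is at most $C|y'|^{-s}\int f^\sharp d\ell$, by integration by parts. By the bound in A1, all these terms together give an operator of norm $O(\lambda^s)$. The term $y'=0$, if present, is the vertex with symbol $\int f\,d^3\ell/(2\pi)^3$. It satisfies (\ref{eq:class}) by Fubini's theorem, and it retains a contact line.

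\paragraph{A4. Dyson terms.}
For $0<\tau\le1$ and bounded $\zeta$ we have $|\partial^\alpha e^{-\tau h(\xi+\zeta)}|\le Ce^{-\tau h(\xi)/2}$. Thus $\mathcal D^\sharp$ is bounded by a multiple of the integral (\ref{eq:D}) with $h/2$ in place of $h$. The factor $1-\theta$ decays rapidly, and $4\pi\theta/k^2$ is $O((1+k^2)^{-1})$, in both cases with all derivatives. For $k\in\mathbb R^3$,
\[
\sup_\xi\int\frac{e^{-\tau h(\xi+Q_e(k))/2}}{1+k^2}\,d^3k\le C\tau^{-1/2}.
\]
At fixed incoming momentum we integrate over $k_d,\dots,k_1$ in turn. This leaves $C\prod_{i=1}^d\tau_i^{-1/2}$, whose integral over the simplex is finite. At fixed outgoing momentum we use the opposite order. This proves (\ref{eq:class}) for every $s$.

The same calculation without derivatives or cutoffs, using the measures $|\omega_e|$, bounds the full Dyson term of degree $d$ by $(C\lambda)^d$. The terms of degree above $n$ therefore sum to $O(\lambda^{n+1})$.

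\paragraph{A5. Functions of the propagator.}
We use the divided difference formula of Daleckii and Krein \cite{dk}. Let $K=K_0+\Delta$, where $\Delta$ is a series of vertices without constant term. For a polynomial $F$, the part of $F(K)$ with $l$ factors $\Delta$ has the symbols of $\Delta^l$ multiplied by the divided difference $F[y_0,\dots,y_l]$. Here $y_i=e^{-h(\xi_i)}\in[0,1]$, and the $\xi_i$ are the momenta before, between and after the factors. For a monomial $F$ this follows by expanding the power.

For a polynomial in the series $K_J$ of disjoint blocks, one takes divided differences in each variable. Only total orders $l\le n$ occur. A divided difference is an integral of the corresponding derivative over a simplex, so the multipliers and their derivatives up to order $s$ are bounded by $C\|F\|_{C^{s+n}}$.

Polynomials are dense in $C^{s+n}$ of the cube. The same formula therefore defines $F((K_J))$, with coefficients in $\mathcal A_s$, for every $F\in C^{s+n}$. By continuity this calculus is multiplicative, respects substitutions $K_J=\prod K_{J'}$, and gives real symmetric coefficients for real $F$.

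\paragraph{A6. Locality.}
\emph{If $X\in\mathcal C_{2n}$ and $\chi(q)$ is bounded with compact collision-free support, then $\|X\chi\|=O(\lambda^{2n})$.}

In (\ref{eq:vertex}), move $e^{iQ\cdot x}$ to the right of the symbol, which becomes $f(k,\xi-Q)$. A contact line contributes the phase $e^{ik_e\cdot r_c}$. Integrating by parts $2n$ times in $k_e$ writes the vertex as $X'|r_c|^{-2n}$, with $X'$ bounded by A1. On the torus we sum by parts on the lattice of spacing $\eta=2\pi\lambda/L$. This replaces $|r_c|^2$ by $\sum_i4\eta^{-2}\sin^2(\eta r_{c,i}/2)$, which is comparable to the squared torus distance. On the support of $\chi$ the rescaled distance is at least $1/(C\lambda)$, and the claim follows.

\section*{Appendix B: Leading terms of the effective actions}

Monomials without a factor $\rho_\eps$ arise only from the Taylor polynomials in (\ref{eq:dyson}). Since $\theta=O(k^{2n})$, those with fewer than $2n$ derivatives are given by the short-time expansion of \cite{bvbb}, with $v$ written formally as $e^{-\eps\nabla^2/2}u_\eps$.

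Consider a pair with coupling $g$, reduced mass $\mu$, mid-point separation $\bar r$ and relative displacement $\delta$. At first order in $g$, these monomials form the expansion in $\nabla$ of Kelbg's action:
\begin{align*}
&\eps g\int_{-1/2}^{1/2}d\tau\,\exp\Big[\tau\,\delta\cdot\nabla+\frac\eps2\Big(\frac{1-4\tau^2}{4\mu}-1\Big)\nabla^2\Big]u_\eps(\bar r)\\
&\qquad=\eps g\Big[1+\eps\Big(\frac1{12\mu}-\frac12\Big)\nabla^2+\frac{(\delta\cdot\nabla)^2}{24}+\dots\Big]u_\eps(\bar r).
\end{align*}
At second order, the leading monomials for a doubled pair and for two pairs sharing particle $i$ are
\[
-\frac{\eps^3g^2}{24\mu}\,|\nabla u_\eps(\bar r)|^2,\qquad
-\frac{\eps^3g_{ij}g_{il}}{12m_i}\,\nabla u_\eps(\bar q_i-\bar q_j)\cdot\nabla u_\eps(\bar q_i-\bar q_l).
\]
The doubled pair is the first cluster in which a cycle is integrated out. Its leading contact term is a mass-dependent multiple of $\eps^{5/2}g^2\rho_\eps(\bar r)$. Such half-integer powers of the time step have no counterpart in the hierarchy for smooth potentials.

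\end{document}
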